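\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lcf}{lcf}
\DeclareMathOperator{\val}{val}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{Cut spectra of regular ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in ZFC, which sets of pairs of regular cardinals occur as the asymmetric part of the cut spectrum of a regular ultrafilter. Apart from symmetry, the only restriction is that $\aleph_0$ is paired with at most one cardinal. We also show that under the Proper Forcing Axiom every symmetric set of pairs of uncountable regular cardinals that contains $(\aleph_1,\aleph_1)$ is the entire cut spectrum of a regular ultrafilter.
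\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\lambda$ is an uncountable cardinal, and regular cardinals are infinite.

For regular $\kappa$ and $\theta$, a \emph{$(\kappa,\theta)$-pre-cut} in a linear order is a strictly increasing sequence $x_\alpha$, for $\alpha<\kappa$, together with a strictly decreasing sequence $y_\beta$, for $\beta<\theta$, lying above it. It is a \emph{cut} if no element \emph{fills} it, that is, lies between the two sequences. The \emph{cut spectrum} of a regular ultrafilter $D$ on $\lambda$ is
\[
\cC(D)=\{(\kappa,\theta)\colon \kappa,\theta\leq\lambda\text{ and }(\omega,<)^\lambda/D\text{ has a $(\kappa,\theta)$-cut}\}.
\]
It is empty exactly when $D$ is good. Its analysis is at the center of the proofs, due to Malliaris and Shelah, that $\mathfrak p=\mathfrak t$ and that theories with $\mathrm{SOP}_2$ are maximal in Keisler's order (\cite{MS16}). The problem of finding the possible values of $\cC(D)$ comes from their work (\cite{MS14}, \cite{MS15}, \cite{MS16}; see also the survey of open problems \cite{MS17}).

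Two restrictions are elementary. Reflecting a bounded interval shows that $\cC(D)$ is \emph{symmetric}: together with $(\kappa,\theta)$ it contains $(\theta,\kappa)$. Next, let $\lcf(D)$ denote the coinitiality of the nonstandard part of $\omega^\lambda/D$. This is an uncountable cardinal. Every increasing $\omega$-sequence extends to an internal increasing sequence, and overspill gives
\begin{equation}\label{E.lcf}
(\aleph_0,\theta)\in\cC(D)\quad\text{if and only if}\quad\theta=\lcf(D)\leq\lambda.
\end{equation}
The deeper restrictions found in \cite{MS16} concern the bottom of the spectrum. If $\mu$ is the least value of $\kappa+\theta$ for $(\kappa,\theta)\in\cC(D)$, then $(\mu,\mu)\in\cC(D)$, and each $\kappa<\mu$ is paired with at most one cardinal.

In the other direction, $\lcf(D)$ can be prescribed (\cite[\S VI.3]{Sh:c}), and the constructions of \cite{KSTT} and \cite{FS} produce ultrapowers in which prescribed cuts are present. It is harder to keep cuts out of the spectrum of an ultrafilter that is not good. In \cite{MS14} this was done for $(\kappa,\kappa)$ with $\kappa$ weakly compact, and for certain pairs satisfying a polarized partition relation. In \cite[\S9]{MS15} measurable cardinals were used to make the presence and the absence of cuts alternate finitely many times. Cuts in ultrapowers of saturated linear orders are studied in \cite{GS}.

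We prove that from $\mu$ on there is no restriction at all on the \emph{asymmetric} pairs, those with $\kappa\neq\theta$. Neither large cardinals nor assumptions on cardinal arithmetic are needed.

\begin{theorem}\label{T1}
Assume $\mu\leq\lambda$ is regular and uncountable. Assume $S$ is a symmetric set of pairs of regular cardinals from $[\mu,\lambda]$ that contains $(\theta,\theta)$ for every regular $\theta\in[\mu,\lambda]$. Then $S$ is the cut spectrum of a regular ultrafilter on $\lambda$. So is $S\cup\{(\aleph_0,\rho),(\rho,\aleph_0)\}$, for every regular $\rho\in[\mu,\lambda]$.
\end{theorem}

This solves the problem for asymmetric cuts.

\begin{corollary}\label{C1}
Let $S$ be a set of asymmetric pairs of regular cardinals $\leq\lambda$. There is a regular ultrafilter $D$ on $\lambda$ such that $S$ is the set of asymmetric pairs in $\cC(D)$ if and only if $S$ is symmetric and contains at most one pair of the form $(\aleph_0,\rho)$.
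\end{corollary}

\begin{proof}
The necessity was noted above. For the sufficiency, add to $S$ the pairs $(\theta,\theta)$ for all uncountable regular $\theta\leq\lambda$ and apply Theorem~\ref{T1} with $\mu=\aleph_1$.
\end{proof}

Under the Proper Forcing Axiom, PFA, the same construction controls the diagonal as well.

\begin{theorem}\label{T2}
Assume PFA. If $S$ is a symmetric set of pairs of uncountable regular cardinals $\leq\lambda$ and $(\aleph_1,\aleph_1)\in S$, then $S$ is the cut spectrum of a regular ultrafilter on $\lambda$. So is $S\cup\{(\aleph_0,\rho),(\rho,\aleph_0)\}$, whenever $(\rho,\rho)\in S$.
\end{theorem}

For example, PFA implies that every uncountable $\lambda$ carries a regular ultrafilter whose spectrum is $\{(\aleph_1,\aleph_1)\}$. We do not determine the possible diagonals in ZFC; see the concluding remarks.

\subsection*{Organization of the paper}
In \S\ref{S.Supports} we analyze cuts among elements that depend on a small part of an indiscernible sequence. In \S\ref{S.Layered} we fill the unwanted cuts while keeping the coinitiality above $\omega$ fixed. These results are used in \S\ref{S.Construction} to build a Boolean ultrapower of $\omega$ with the required cuts. In \S\ref{S.Transfer} we compare it with a regular ultrapower, and the theorems are proved in \S\ref{S.Proofs}. PFA is used only in the last case of Proposition~\ref{P.transfer}.

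\subsection*{Notation and terminology}
In \S\S\ref{S.Supports}--\ref{S.Transfer} the following are fixed.
\begin{itemize}
\item A regular uncountable $\mu\leq\lambda$. Sets of cardinality $<\mu$ are called \emph{small}.
\item A symmetric set $S$ of pairs of regular cardinals from $[\mu,\lambda]$ such that $(\mu,\mu)\in S$.
\item A regular $\rho$ with $\mu\leq\rho\leq\lambda^+$ such that $(\rho,\rho)\in S$ if $\rho\leq\lambda$.
\end{itemize}
The reverse of the ordinal $\theta$ is denoted by $\theta^{\rm op}$. A cut partitions the order into its \emph{left side} and its \emph{right side}. For an ultrafilter $E$ on $\omega$, the quantifier $(\forall^E m)$ means `for a set of $m$ in $E$.'

\section{Supports and cuts}\label{S.Supports}

\subsection{An iterated ultrapower}
Let $H$ be the smallest set that contains every ordinal below $2^\lambda$ and every finite subset of itself. We regard $H$ as a structure with a symbol for every finitary function and every finitary relation on it.

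Well-order $S$. For $s=(\kappa_s,\theta_s)\in S$ let $I_s=\kappa_s+\theta_s^{\rm op}$, and call the two summands the \emph{halves} of $I_s$. Let $I=\sum_{s\in S}I_s$, and order $Q=I\times\bbQ$ lexicographically.

An \emph{interval} is a set $J=(q,q')$ with $q<q'$ in $Q$. Its \emph{ends} are the first coordinates $i\leq i'$ of $q$ and $q'$. We say $J$ \emph{misses} $C\subseteq I$ if it is disjoint from $C\times\bbQ$, or equivalently if $C\cap[i,i']=\emptyset$. It \emph{surrounds} $s$ if $i$ is in the left half of $I_s$ and $i'$ is in the right half. We write $J\Subset J'$ if $J$ and $J'$ have the same ends and $J'$ properly extends $J$ on both sides. The letter $\cJ$ always denotes a finite set of intervals, and $\cJ$ misses $C$ if all of its members do.

Fix a nonprincipal ultrafilter $E$ on $\omega$ and let $A\succ H$ be the iterated ultrapower of $H$ along $Q$ (see \cite[\S6.5]{CK}). It is generated by elements $a_q$, for $q\in Q$, such that for $q_1<\dots<q_n$
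\[
A\models\varphi(a_{q_1},\dots,a_{q_n})\quad\text{iff}\quad
(\forall^Em_1)\cdots(\forall^Em_n)\ H\models\varphi(m_1,\dots,m_n).
\]
The elements of $A$ that satisfy the predicate for $\omega$ are called \emph{integers}. The $a_q$ form an increasing indiscernible sequence of integers.

Every $x\in A$ is of the form $f(a_u)$, where $a_u$ lists the $a_q$ for $q$ in a finite set $u$. There is a least such $u$, denoted by $\supp(x)$. To see this, assume $x=f(a_u)=g(a_v)$ and $q\in u\setminus v$. By indiscernibility, $f(a_u)$ does not change when $q$ is moved slightly to the right. Hence
\[
(\forall^E\bar m)(\forall^Em)(\forall^Em')(\forall^E\bar n)\quad f(\bar m,m,\bar n)=f(\bar m,m',\bar n).
\]
Choosing $m$ as a function of $\bar m$ expresses $x$ as a function of $a_{u\setminus\{q\}}$.

Let
\[
A_J=\{x\in A\colon\supp(x)\cap J=\emptyset\},\qquad A_\cJ=\bigcap_{J\in\cJ}A_J,
\]
with $A_\emptyset=A$. These sets are closed under all functions of $H$.

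\subsection{Shifts}
Assume $J\Subset J'$ and $x=f(a_u)$, where $u=\supp(x)$. Move the points of $u\cap J'$, preserving their order, into the left component of $J'\setminus J$, so that all the new points precede all the old ones. Denote the resulting value of $f$ by $Lx$. Define $Rx$ symmetrically, by moving to the right. If $u\cap J'=\emptyset$ then $Lx=Rx=x$. The choices involved are fixed once and for all. For integers $x$ and $y$ we have the following.
\begin{enumerate}
\item[(S1)] $x^-\leq x\leq x^+$, where $x^-=\min(Lx,Rx)$ and $x^+=\max(Lx,Rx)$.
\item[(S2)] The supports of $Lx$ and $Rx$ are included in $(\supp(x)\setminus J')\cup(J'\setminus J)$.
\item[(S3)] If every point of $\supp(x)\cap J'$ precedes every point of $\supp(y)\cap J'$, then $Lx$ and $x$ compare with $y$ in the same way. The same holds for $Rx$, with `follows' in place of `precedes.'
\end{enumerate}
Clause (S2) is clear and (S3) is an instance of indiscernibility. Clause (S1) holds because, again by indiscernibility, the pairs $(Lx,x)$ and $(x,Rx)$ are ordered alike. Note that both parts of (S3) apply when $y\in A_{J'}$.

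\subsection{Tame integers}
Fix a large regular $\chi$ and let $\mathcal H$ be $(H(\chi),\in)$ expanded by a well-ordering, so that it has definable Skolem functions. Let $M\succ\mathcal H$. By $A^*$, $A_J^*$ and $A_\cJ^*$ we denote the sets of elements of $A$, $A_J$ and $A_\cJ$ in the sense of $M$. Then $H\prec A\prec A^*$, and all of the above transfers to $A^*$. We use the same symbol for a function or a subset of $H$ and for its interpretation in $A^*$. The natural numbers of $M$, denoted by $\omega^M$, form an initial segment of the integers of $A^*$, and they belong to every $A_J^*$.

\begin{definition}
An element $x\in A^*$ is \emph{supported by} $C\subseteq I$ if $x\in A_J^*$ for every interval $J$ that misses $C$. It is \emph{tame} if it is supported by a small set. The linear order of tame integers is denoted by $T$.
\end{definition}

By (S2), $T$ is closed under all shifts. Tameness is a version of Shelah's notion of a weakly skeleton like chain, as used for ultrapowers in \cite[\S\S3--4]{FS}. As there, it prevents cuts from being filled.

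\begin{lemma}\label{L.keep}
For $s\in S$, the elements $a_{(i,0)}$ with $i\in I_s$ form a $(\kappa_s,\theta_s)$-cut in $T$.
\end{lemma}

\begin{proof}
Let $x\in T$. Since $\kappa_s$ and $\theta_s$ are regular and at least $\mu$, we have $x\in A_J^*$ for some $J$ that surrounds $s$. All $a_q$ with $q\in J$ lie on the same side of $x$.
\end{proof}

The next lemma will allow us to fill all other cuts.

\begin{lemma}\label{L.main}
Assume $X$ and $Y$ are the left and the right side of a $(\kappa,\theta)$-cut in $T$, where $\kappa,\theta\geq\mu$ and $(\kappa,\theta)\notin S$. Then there is a small $C\subseteq I$ such that for every $\cJ$ that misses $C$ the set $A_\cJ^*\cap T$ is cofinal in $X$ and coinitial in $Y$.
\end{lemma}

\begin{proof}
Call $\cJ$ \emph{free} if $A_\cJ^*\cap T$ is both cofinal in $X$ and coinitial in $Y$, and \emph{weakly free} if it has at least one of these properties. The latter is equivalent to meeting $[x,y]$ for all $x\in X$ and $y\in Y$. An interval $J$ is (weakly) free if $\{J\}$ is.

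By (S1)--(S3), the shifts associated with $J\Subset J'$ have the following property.
\begin{enumerate}
\item[(\dag)] If $A_{J'}^*\cap T$ is coinitial in $Y$, then $x\leq x^+\in X\cap A_J^*$ for all $x\in X$. If it is cofinal in $X$, then $y\geq y^-\in Y\cap A_J^*$ for all $y\in Y$. Both maps preserve $A_{J''}^*$ whenever $J''$ is disjoint from $J'$.
\end{enumerate}

\begin{claim}\label{C.1}
If $J'_1,\dots,J'_n$ are pairwise disjoint, $\{J'_1,\dots,J'_n\}$ is weakly free, and $J_l\Subset J'_l$ for all $l$, then $\{J_1,\dots,J_n\}$ is free.
\end{claim}

\begin{proof}
One of the two properties is inherited from the larger intervals. To obtain the other, apply (\dag) to the $n$ pairs in turn.
\end{proof}

\begin{claim}\label{C.2}
Every $s\in S$ is surrounded by a free interval.
\end{claim}

\begin{proof}
By Claim~\ref{C.1} it suffices to find a weakly free one. Let the cut be given by $x_\alpha$, for $\alpha<\kappa$, and $y_\beta$, for $\beta<\theta$. Each of these elements belongs to $A_J^*$ for some $J$ surrounding $s$. If $\kappa\notin\{\kappa_s,\theta_s\}$ then, by regularity, a single $J$ works for unboundedly many $x_\alpha$. The case $\theta\notin\{\kappa_s,\theta_s\}$ is the same.

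Since $S$ is symmetric and $(\kappa,\theta)\notin S$, in the remaining case $\kappa=\theta$ and this cardinal is equal to exactly one of $\kappa_s$ and $\theta_s$. Also $\theta>\mu$, because $(\mu,\mu)\in S$. We assume $\theta=\kappa_s\neq\theta_s$, the other case being its mirror image, and we identify the left half of $I_s$ with $\theta$.

Since $\theta\neq\theta_s$, after passing to subsequences we have a single point $q$ and points $q_\alpha$ such that $(q_\alpha,q)$ surrounds $s$ and $x_\alpha,y_\alpha\in A^*_{(q_\alpha,q)}$ for all $\alpha<\theta$. Let $C_\alpha$ be a small set supporting $x_\alpha$ and $y_\alpha$. By Fodor's lemma there are $\gamma<\theta$ and a stationary set $Z\subseteq\theta$ of ordinals of cofinality $\mu$ such that $C_\alpha\cap\alpha\subseteq\gamma<\alpha$ for $\alpha\in Z$.

Let $J'=((\gamma,0),q)$ and fix $J\Subset J'$. For $\alpha\in Z$, the points of $J'$ in the supports of $x_\alpha$ and $y_\alpha$ are $\leq q_\alpha$, and they are $\geq(\gamma',0)$ for every $\gamma'<\alpha$. Given $\alpha\in Z$, we can therefore choose $\beta<\delta$ in $Z$ above $\alpha$ so that
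\[
\supp(y_\alpha)\cap J'\ <\ \supp(x_\beta)\cap J'\ <\ \supp(y_\delta)\cap J'
\]
pointwise. By (S3) we have $Rx_\beta<y_\alpha$ and $Lx_\beta<y_\delta$. Hence $x_\alpha<x_\beta^+<y_\alpha$, and $x_\beta^+\in A_J^*\cap T$. Thus $J$ is weakly free.
\end{proof}

Assume $\cJ$ misses $C$. Merge its overlapping or adjacent members and then enlarge the resulting intervals slightly. This gives pairwise disjoint $J'_l$ that miss $C$ and $J_l\Subset J'_l$ that cover $\bigcup\cJ$. By Claim~\ref{C.1} it therefore suffices to find a small $C$ such that every $\cJ$ that misses $C$ is weakly free. Suppose there is none.

For each $s$ fix $O_s\Subset O'_s$ such that $O'_s$ is free and surrounds $s$. Call $C$ \emph{closed} if, whenever it meets $I_s$, it contains the least point of $I_s$ and the ends of $O_s$. Recursively choose an increasing sequence of small closed sets $C_\xi$, and families $\cJ_\xi$, for $\xi<\mu$, so that
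\begin{enumerate}
\item $\cJ_\xi$ misses $C_\xi$, is not weakly free, and has the least possible size subject to this,
\item $C_{\xi+1}$ contains the ends of all members of $\cJ_\xi$.
\end{enumerate}

\begin{claim}\label{C.3}
If $C_\xi$ meets $I_s$ then no member of $\cJ_\xi$ is included in $O_s$.
\end{claim}

\begin{proof}
Otherwise remove all such members. By minimality, the remaining family is weakly free. Its members miss the ends of $O_s$, so they are disjoint from $O'_s$. Since $O'_s$ is free, (\dag) applied to $O_s\Subset O'_s$ shows that $\cJ_\xi$ is weakly free, a contradiction.
\end{proof}

Since $(\mu,\mu)\in S$, one side of the cut has cofinality greater than $\mu$. No $\cJ_\xi$ is weakly free, so this side contains an element $y$ that belongs to no $A^*_{\cJ_\xi}$. A small set supporting $y$ is missed by no $\cJ_\xi$. Hence there are $i\in I$, an unbounded $Z\subseteq\mu$, and $J_\xi\in\cJ_\xi$ for $\xi\in Z$, whose ends satisfy $l_\xi\leq i\leq r_\xi$. By (1) and (2),
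\[
l_\xi<l_{\xi'}\leq r_{\xi'}<r_\xi\qquad\text{for $\xi<\xi'$ in $Z$.}
\]
Since $S$ is well-ordered, the $r_\xi$ eventually lie in a single $I_s$. For all large $\xi\in Z$ the set $C_\xi$ then contains the least point of $I_s$, and so $l_\xi\in I_s$ as well. The right half of $I_s$ has no infinite increasing sequence and the left half has no infinite decreasing one. Therefore $J_\xi$ surrounds $s$ for all large $\xi\in Z$. As it misses the ends of $O_s$, it is included in $O_s$. This contradicts Claim~\ref{C.3}.
\end{proof}

\section{Filling cuts in layered models}\label{S.Layered}

\begin{definition}
A \emph{layered model} is an elementary chain $M_r$, for $r<\rho$, of elementary extensions of $\mathcal H$, together with elements $v_r\in M_{r+1}$, such that $M_0$ has nonstandard natural numbers and $v_r$ is a nonstandard natural number smaller than every nonstandard natural number of $M_r$. We denote it, and the union of the chain, by $M$. An \emph{extension} of $M$ is a layered model $M'\succ M$, with the same $v_r$, such that $M_r\subseteq M'_r$ for all $r$.
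\end{definition}

Layered models exist by compactness. The levelwise union of a chain of extensions is an extension, and tame elements remain tame in extensions. Overspill in $M_r$ gives the following.
\begin{enumerate}
\item[(O)] An initial segment of $\omega^M$ that includes $\omega$ and is definable with parameters from $M_r$ contains $v_r$.
\end{enumerate}

We consider formulas with parameters from $M$, in variables to each of which a \emph{level} below $\rho$ has been assigned. \emph{Consistent} means finitely satisfiable in $M$, and a \emph{term} is a definable function with values in $\omega^M$. A formula or a term is \emph{of level $r$} if its parameters are in $M_r$ and its variables have levels $\leq r$.

\begin{lemma}\label{L.ext}
Assume $\Gamma$ is a consistent set of formulas with the following property.
\begin{enumerate}
\item[$(*)$] If $\varphi$ and $t$ are of level $r$ and $\varphi\land t>n$ is consistent with $\Gamma$ for every $n<\omega$, then $\varphi\land t>v_r$ is consistent with $\Gamma$.
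\end{enumerate}
Then $\Gamma$ is realized in an extension $M'$, with each variable of level $r$ interpreted in $M'_r$.
\end{lemma}

\begin{proof}
Recursively choose an increasing sequence $\Phi_r$, for $r<\rho$, where $\Phi_r$ is a maximal set of formulas of level $r$ consistent with $\Gamma$. We require that $\Phi_{r+1}$ contain $t>v_r$ whenever $\Phi_r$ contains $t>n$ for all $n<\omega$. This is possible by $(*)$, since finitely many such terms can be replaced by their minimum.

Realize $\Gamma\cup\bigcup_r\Phi_r$ in an elementary extension of $M$. Let $M'_r$ be the Skolem hull of $M_r$ and the values of the variables of levels $\leq r$. A nonstandard natural number of $M'_r$ is the value of a term of level $r$, and so it is greater than $v_r$.
\end{proof}

By (O), condition $(*)$ is automatic if all formulas in $\Gamma$ are of level $0$. In the next two proofs we start from a filter base on $M$, and $\Gamma$ consists of the formulas that hold throughout some member of the base. A formula is then consistent with $\Gamma$ if and only if it has a solution in every member of the base.

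\begin{lemma}\label{L.fill}
Assume $\kappa,\theta\leq\lambda$ are regular and uncountable and $(\kappa,\theta)\notin S$. Every $(\kappa,\theta)$-pre-cut of tame integers in a layered model is filled by a tame integer in some extension.
\end{lemma}

\begin{proof}
We may assume that it is a cut in $T$, with sides $X$ and $Y$. We claim that, possibly after interchanging the roles of the two sides, $\kappa\neq\rho$ and there is a small $C$ such that $A_\cJ^*\cap T$ is cofinal in $X$ whenever $\cJ$ misses $C$. If one of the two sequences has length less than $\mu$, use that side and let $C$ support all of its terms. Otherwise use Lemma~\ref{L.main}, and note that $(\kappa,\theta)\neq(\rho,\rho)$ by our assumption on $\rho$.

Since $\kappa\neq\rho$, there are $r_0<\rho$ and an increasing sequence $x_\alpha\in M_{r_0}$, for $\alpha<\kappa$, cofinal in $X$. The sets
\[
Z_{\cJ,\alpha}=A_\cJ^*\cap\bigcup_{\alpha<\alpha'<\kappa}[x_\alpha,x_{\alpha'}],
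\]
where $\cJ$ misses $C$, $\alpha<\kappa$, and the closed intervals are taken in the integers of $A^*$, form a filter base. Let $\Gamma$ be the corresponding set of formulas in a variable $z$ of level $r_0$. A realization of $\Gamma$ fills the cut and is supported by $C$, so it remains to check $(*)$.

If $r<r_0$ then $\varphi$ and $t$ have no variables and $(*)$ is trivial. Assume $r\geq r_0$ and fix $\cJ$ and $\alpha$. Each $\varphi\land t>n$ has a solution in $Z_{\cJ,\alpha}$. Since $\kappa$ is uncountable, there is a single $\alpha'$ such that each has a solution in $A_\cJ^*\cap[x_\alpha,x_{\alpha'}]$. This set is definable over $M_r$, and by (O) it contains a solution of $\varphi\land t>v_r$.
\end{proof}

An element of $A^*$ is \emph{pseudofinite} if it satisfies the predicate for the finite subsets of $H$.

\begin{lemma}\label{L.cover}
Every layered model $M$ has an extension $M'$ with a pseudofinite $u\in M'_0$ that is supported by $\emptyset$ and contains every element of $A^*$ lying in $M$.
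\end{lemma}

\begin{proof}
For any $\cJ$ and any pseudofinite $w$, let $Z_{\cJ,w}$ be the set of pseudofinite $u\in A_\cJ^*$ that include $w$. To see that it is nonempty we may, by elementarity, assume $w=f(a_{q_1},\dots,a_{q_n})\in A$, where the values of $f$ are finite sets. Let
\[
g(m)=\bigcup\{f(m_1,\dots,m_n)\colon m_1,\dots,m_n<m\}.
\]
If $q$ lies above all $q_l$ and above $\bigcup\cJ$, then $g(a_q)\in Z_{\cJ,w}$.

These sets therefore form a filter base. Let $\Gamma$ be the corresponding set of formulas in a variable of level $0$. For a fixed $\cJ$, and $\varphi$ and $t$ of level $r$, the set of all $m\in\omega^M$ such that $\varphi\land t>m$ has a solution in $Z_{\cJ,w}$ for every $w$ is definable over $M_r$. Thus (O) implies $(*)$, and Lemma~\ref{L.ext} applies.
\end{proof}

\section{Construction of Boolean ultrapowers}\label{S.Construction}

Let $K$ be the set of all triples $k=(\eta,\nu,\zeta)$ of ordinals with $\eta<\lambda^+$, $\omega\leq\nu<\mu$ and $\zeta<2^\lambda$. Write $\nu_k$ for the middle entry of $k$, and $K_\eta$ for the set of triples whose first entry is $\leq\eta$. Let $\bbP\subseteq H$ be the forcing that consists of the finite partial functions $p$ on $K$ with $p(k)<\nu_k$, and let $\bbB$ be its Boolean completion. By the $\Delta$-system lemma $\bbP$ has the $\mu$-chain condition, and hence $|\bbB|=2^\lambda$.

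For an ultrafilter $U$ on $\bbB$ and a set $Z$, the Boolean ultrapower $Z^U$ consists of the names for elements of $\check Z$, taken modulo $U$.

\begin{prop}\label{P.construction}
There is an ultrafilter $U$ on $\bbB$ with the following properties.
\begin{enumerate}
\item[(a)] If $\omega\leq\nu<\mu$, then any at most $\lambda$ elements of $\nu^U$ belong to a single element of $([\nu]^{<\omega})^U$.
\item[(b)] The coinitiality of $\omega^U\setminus\omega$ is $\rho$.
\item[(c)] For uncountable regular $\kappa,\theta\leq\lambda$, there is a $(\kappa,\theta)$-cut in $\omega^U$ if and only if $(\kappa,\theta)\in S$.
\end{enumerate}
\end{prop}

We shall obtain $U$ from a directed family of conditions of $A^*$ that meets every standard dense set. For conditions $p$ and $\tau$ let
\[
p*\tau=p\cup\tau\rs(K\setminus\dom p).
\]

\begin{lemma}\label{L.tail}
Every layered model $M$ has an extension $M'$ with a condition $\tau\in A^*\cap M'_0$, supported by $\emptyset$, such that $p*\tau\in\cO$ for every dense open $\cO\subseteq\bbP$ and every condition $p$ of $A^*$ lying in $M$.
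\end{lemma}

\begin{proof}
Given $\cO$ and finitely many $p_1,\dots,p_n\in\bbP$, there is $\tau\in\bbP$ with $p_l*\tau\in\cO$ for all $l$. Start from $\tau=\emptyset$, and at the $l$-th step extend $p_l*\tau$ to a member of $\cO$ and add the new pairs to $\tau$. Since $\cO$ is open, later steps do not affect earlier ones.

Extend $M$ to obtain $u$ as in Lemma~\ref{L.cover}. Consider the formulas asserting that $\tau$ is a condition, that $\tau\in A_J$ for each $J$, and that $p*\tau\in\cO$ for all conditions $p\in u$, for each $\cO$. By the above, any finitely many of them are satisfied by the value at $u$ of a function of $H$. They are all of level $0$, so Lemma~\ref{L.ext} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.construction}]
In this proof a \emph{name} is a name for an element of $\check H$. Up to forced equality there are $2^\lambda$ names. For a name $w$ let $\cO_w$ be the dense open set of conditions deciding $w$, and let $\val_w(p)$ be the value decided by $p\in\cO_w$. The domains of the members of a maximal antichain in $\cO_w$ have a small union $K(w)$, and $p\in\cO_w$ if and only if $p\rs K(w)\in\cO_w$.

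By recursion on $\eta<\lambda^+$ we construct a chain of extensions of a layered model. At stage $\eta$ we assign to each $k\in K$ with first entry $\eta$ a tame $z_k\in A^*$ satisfying the predicate for $\nu_k$. We also fix a small set $C_k$ supporting $z_k$, and $r_k<\rho$ such that $z_k\in M_{r_k}$. Write
\[
K_\eta^r=\{k\in K_\eta\colon r_k\leq r\},\qquad
K_\eta[J]=\{k\in K_\eta\colon J\text{ misses }C_k\}.
\]
At the same stage we choose conditions $\pi_\eta^r\in A^*\cap M_r$, for $r<\rho$, so that the following hold.
\begin{enumerate}
\item $\dom\pi_\eta^r\subseteq K_\eta^r$, and $\pi_\eta^{r'}\rs K_\eta^r=\pi_\eta^r$ for $r<r'$.
\item $\pi_\xi^r\subseteq\pi_\eta^r$ for $\xi<\eta$.
\item $\pi_\eta^r(k)=z_k$ for every standard $k\in K_\eta^r$.
\item $\pi_\eta^r\rs K_\eta[J]\in A_J^*$ for every interval $J$.
\item $\pi_\eta^r\in\cO_w$ whenever $K(w)\subseteq K_\eta^r$.
\end{enumerate}

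If $K(w)\subseteq K_\eta$ then $K(w)\subseteq K_\eta^r$ for some $r$, because $\rho\geq\mu$. In this case let
\[
e(w)=\val_w(\pi_\eta^r).
\]
By (1) and (2) this does not depend on $\eta$ and $r$. If $J$ misses the small set $\bigcup_{k\in K(w)}C_k$, then $e(w)=\val_w(\pi_\eta^r\rs K_\eta[J])$, which belongs to $A_J^*$ by (4). Therefore $e(w)$ is tame.

We now describe stage $\eta$. Start from the union of the earlier models, or from any layered model if $\eta=0$. Consider the $(\kappa,\theta)$-pre-cuts, with $\kappa,\theta\leq\lambda$ uncountable and $(\kappa,\theta)\notin S$, that consist of integers $e(w)$ defined at earlier stages. There are at most $2^\lambda$ of them. Fill all of them by repeated use of Lemma~\ref{L.fill}, and then add $u$ as in Lemma~\ref{L.cover}. Choose the new $z_k$ so that those with $\nu_k=\omega$ include all of these fillers, all $a_q$, and all $v_r$. Arrange also that for every $\nu$ some $z_k$ with $\nu_k=\nu$ is the code of $u\cap\nu$ under a fixed bijection between $[\nu]^{<\omega}$ and $\nu$.

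Let $\Gamma$ be the set of formulas, in variables $\pi^r$ of level $r$, asserting that the $\pi^r$ are conditions of $A^*$ that satisfy (1)--(4) in place of the $\pi_\eta^r$.

\begin{claim}\label{C.amalgam}
The set $\Gamma$ is consistent and satisfies $(*)$.
\end{claim}

\begin{proof}
Fix $\xi<\eta$, a finite $F\subseteq K_\eta\setminus K_\xi$, and $\cJ$. (If $\eta=0$, read $K_\xi$ and $\pi_\xi^r$ as $\emptyset$.) For a finite $\Sigma\subseteq\rho$ let $\Delta(\Sigma)$ be the formula in the variables $\pi^r$, for $r\in\Sigma$, that asserts (1), clause (2) for $\xi$, clause (3) for $k\in F$, and clause (4) for $J\in\cJ$. By the inductive hypothesis, every finite subset of $\Gamma$ follows from a formula of this form.

Assume $r\in\Sigma$. We show that every solution of $\Delta(\Sigma\cap[0,r])$ extends to a solution of $\Delta(\Sigma)$. For $r'\in\Sigma$ above $r$ let
\[
\pi^{r'}=\pi^r\cup\pi_\xi^{r'}\cup\{(k,z_k)\colon k\in F\cap K_\eta^{r'}\}.
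\]
The last two parts have disjoint domains, and their restrictions to $K_\eta^r$ are included in $\pi^r$. Hence $\pi^{r'}$ is a condition and (1)--(3) hold. For $J\in\cJ$, the restriction of each of the three parts to $K_\eta[J]$ belongs to $A_J^*$, and so (4) holds. The same definition with $\pi^r$ omitted, used for all $r'\in\Sigma$, gives a solution of $\Delta(\Sigma)$ outright. Thus $\Gamma$ is consistent.

Now let $\varphi$ and $t$ be as in $(*)$. Given $\Delta(\Sigma)$, enlarge $\Sigma$ so that it contains $r$ and the levels of the variables in $\varphi$ and $t$. The formula $\Delta(\Sigma\cap[0,r])$ is of level $r$. By (O), it has a solution that satisfies $\varphi\land t>v_r$, and this solution extends to one of $\Delta(\Sigma)$.
\end{proof}

Realize $\Gamma$ using Lemma~\ref{L.ext}, then add $\tau$ using Lemma~\ref{L.tail}, and let
\[
\pi_\eta^r=(\pi^r*\tau)\rs K_\eta^r.
\]
The operation $*$ commutes with restrictions, and $\tau$ belongs to $M_0$ and to every $A_J^*$. Hence $\pi_\eta^r\in M_r$ and (1)--(4) hold. Clause (5) follows from $\pi^r*\tau\in\cO_w$. This completes the recursion.

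Work in the union of all the models. Now $e(w)$ is defined for every name. For $b\in\bbB$ let $1_b$ be the name equal to $1$ with Boolean value $b$ and to $0$ otherwise, and let $U=\{b\colon e(1_b)=1\}$. Any finitely many names are decided by a single $\pi_\eta^r$. Since $H\prec A^*$, it follows that $U$ is an ultrafilter and that for every relation $R$ on $H$
\[
\bv{R(w_1,\dots,w_n)}\in U\quad\text{iff}\quad A^*\models R(e(w_1),\dots,e(w_n)).
\]
Thus $e$ embeds $H^U$ into the tame part of $A^*$. By (3), it sends the name for the generic value at $k$ to $z_k$.

Any $\lambda$ names receive their values before some stage $\eta<\lambda^+$. The choice of the $z_k$ at that stage gives (a) and the direct implication in (c). The converse implication in (c) follows from Lemma~\ref{L.keep}, since all $a_q$ are in the range of $e$. Finally, the $v_r$ are in the range of $e$ and form a strictly decreasing sequence. A nonstandard integer of $A^*$ either lies above $\omega^M$ or is a natural number of some $M_r$, in which case it exceeds $v_r$. This proves (b).
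\end{proof}

\section{Cuts in regular ultrapowers}\label{S.Transfer}

The following is the existence theorem of Malliaris and Shelah (\cite[Theorem~7.1]{MS13}), applied to $\bbB$. The filters produced there are called excellent, and they are in particular $\lambda^+$-good.

\begin{fact}\label{F.MS}
There is a surjective Boolean homomorphism $j\colon\mathcal P(\lambda)\to\bbB$ such that $D_0=j^{-1}(1)$ is a regular $\lambda^+$-good filter.
\end{fact}

We use regularity and goodness in the following form. If $|F|\leq\lambda$ and $X_{fg}\in D_0$ for $f,g\in F$, then there are $Y_f\in D_0$ such that $Y_f\cap Y_g\subseteq X_{fg}$ and each $i<\lambda$ belongs to only finitely many $Y_f$.

For the symmetric cuts we need guessing models. An $N\prec H(\chi)$ with $|N|=\aleph_1$ and $\omega_1\subseteq N$ is \emph{guessing} if the following holds. Whenever $d\subseteq F\in N$ and $d\cap a\in N$ for all countable $a\in N$, there is $d'\in N$ such that $d'\cap N=d\cap N$.

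\begin{fact}\label{F.guess}
\begin{enumerate}
\item PFA implies that for every regular $\chi\geq\aleph_2$ there are stationarily many guessing $N\prec H(\chi)$ (Viale and Wei\ss, \cite{VW}).
\item Every countable subset of a guessing model $N$ is included in a countable element of $N$ (Krueger, \cite{Kr}).
\item If $N$ is guessing and $G$ is generic for a forcing in $N$ that adds any number of Cohen reals with finite conditions, then $N[G]$ is guessing in $V[G]$ (Honzik, Lambie-Hanson and Stejskalov\'a, \cite{HLS}).
\end{enumerate}
\end{fact}

\begin{prop}\label{P.transfer}
Assume $U$ satisfies (a) of Proposition~\ref{P.construction}, and let $D=j^{-1}(U)$. Then $D$ is a regular ultrafilter and $\omega^U$ is isomorphic to an initial segment of $\omega^\lambda/D$. If $(\kappa,\theta)\in\cC(D)$, then $\omega^U$ has a $(\kappa,\theta)$-cut in each of the following cases.
\begin{enumerate}
\item[(i)] $\min(\kappa,\theta)<\mu$.
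\item[(ii)] $\kappa\neq\theta$.
\item[(iii)] PFA holds and $\mu=\aleph_1<\kappa=\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
The ultrafilter $D$ is regular because it extends $D_0$. Countable partitions of unity in $\bbB$ lift to partitions of $\lambda$. So for each name $w$ for a natural number there is $f_w\in\omega^\lambda$ with $j(f_w^{-1}\{n\})=\bv{w=n}$ for all $n$. Then
\[
j(\{i\colon f_w(i)\leq f_{w'}(i)\})=\bv{w\leq w'},
\]
and $w\mapsto f_w$ embeds $\omega^U$ into $\omega^\lambda/D$. If $g\leq f_w$ pointwise, then the $j(g^{-1}\{n\})$ have supremum $1$ and $g$ also comes from a name. Hence the range is an initial segment.

Fix a cut in $\omega^\lambda/D$, represented by functions $x_\alpha$, for $\alpha<\kappa$, and $y_\beta$, for $\beta<\theta$. Let $F$ be the set of these functions. We view it as a Boolean-valued structure (cf.\ \cite{Ul}): the values $\bv{f\leq g}=j(\{i\colon f(i)\leq g(i)\})$ define a name for a total preorder on $\check F$. Work in $V^{\bbB}/U$, and call its sets \emph{internal}. Let $\Lambda$ be the internal set of all initial segments of this preorder, ordered by inclusion. It is an internally complete linear order. Identify $f\in F$ with $\{g\colon g\leq f\}\in\Lambda$.

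\begin{claim}
The $x_\alpha$ and $y_\beta$ form a cut in $\Lambda$.
\end{claim}

\begin{proof}
Suppose that a name $d$ for an initial segment fills this pre-cut. Choose $B_f\subseteq\lambda$ with $j(B_f)=\bv{f\in d}$. Then $B_{x_\alpha}\in D$ and $B_{y_\beta}\notin D$. The sets
\[
X_{fg}=\{i\colon\text{if }i\in B_f\setminus B_g\text{ then }f(i)\leq g(i)\}
\]
belong to $D_0$. With $Y_f$ as above, let $h(i)=\max\{f(i)\colon i\in Y_f\cap B_f\}$, where $\max\emptyset=0$. Then $f\leq h$ on $Y_f\cap B_f$ and $h\leq g$ on $Y_g\setminus B_g$. So $h$ fills the original cut, a contradiction.
\end{proof}

An internal set $W$ \emph{approaches} the cut if it meets $[x_\alpha,y_\beta]$ for all $\alpha$ and $\beta$. Such a set is both cofinal in the left side and coinitial in the right side. For instance, if all elements of $W$ below $y_\beta$ were in the left side, then their internal supremum would fill the cut.

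It suffices to find an infinite $\nu<\mu$ and an internal map from $\check\nu$ to $\Lambda$ whose range approaches the cut. Indeed, at most $\lambda$ arguments are needed to witness this, so by (a) an internally finite set approaches the cut. This set is internally isomorphic to an initial segment of $\omega^U$, which therefore has a $(\kappa,\theta)$-cut.

(i) If $\kappa<\mu$, use the internal map induced by $\alpha\mapsto x_\alpha$. If $\theta<\mu$, use $\beta\mapsto y_\beta$.

(ii) We may assume $\kappa,\theta\geq\mu$. We first reduce to a cut in the ordinals. Fix an internal well-ordering $\prec$ of $\Lambda$, and let $m(\alpha,\beta)$ be the $\prec$-least element of $[x_\alpha,y_\beta]$. It is $\preceq$-increasing in both variables.

Fixing one of the variables suitably leaves a $\preceq$-cofinal subset of the range of $m$. To see this, say $\kappa<\theta$, and suppose that no fixed $\beta$ works. Then for each $\beta$ some $m(\alpha_\beta,\beta')$ exceeds $m(\alpha,\beta)$ for all $\alpha$. One value is taken by $\alpha_\beta$ for unboundedly many $\beta$, and this value of the first variable works.

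Reversing $\Lambda$ if necessary, assume that the $m(\alpha,\beta_0)$, for $\alpha<\kappa$, are $\preceq$-cofinal; we no longer assume $\kappa<\theta$. All of them lie in the left side. For if $m(\alpha,\beta_0)$ were in the right side, it would belong to every $[x_{\alpha'},y_{\beta_0}]$ and hence be the $\prec$-largest value of $m$. But $m(\alpha,\beta)\succ m(\alpha,\beta_0)$ as soon as $y_\beta<m(\alpha,\beta_0)$. Consequently the internal set
\[
W=\{x\leq y_{\beta_0}\colon x\text{ is the $\prec$-least element of }[x,y_{\beta_0}]\}
\]
approaches the cut. The orders $<$ and $\prec$ agree on $W$, so it is internally isomorphic to an ordinal. We obtain a $(\kappa,\theta)$-cut in $\delta^U$ for some ordinal $\delta$, and we denote it again by $x_\alpha$ and $y_\beta$. It suffices to find a small $Z\subseteq\delta$ such that $Z^U$ approaches this cut.

By the chain condition, a name $x$ for an ordinal has a small set $Z(x)$ of possible values. Assume first $\kappa=\mu<\theta$. Let $Z_\xi=\bigcup_{\alpha\leq\xi}Z(x_\alpha)$ and $Z=\bigcup_{\xi<\mu}Z_\xi$. Then $Z^U$ approaches the cut, so it is coinitial in the right side. We have $Z^U=\bigcup_{\xi<\mu}Z_\xi^U$ by the chain condition. Since $\theta>\mu$, some $Z_\xi^U$ is coinitial in the right side.

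Now assume $\kappa>\mu$. We use the argument of Shelah's trichotomy theorem (\cite[Chapter~II]{Sh:g}). If there is no $Z$ as required, choose increasing small sets $Z_\xi$ and indices $\alpha_\xi,\beta_\xi$, for $\xi<\mu$, so that
\[
Z_\xi^U\cap[x_{\alpha_\xi},y_{\beta_\xi}]=\emptyset\quad\text{and}\quad Z(y_{\beta_\xi})\subseteq Z_{\xi+1}.
\]
Fix $\alpha<\kappa$ above all $\alpha_\xi$. For each $\gamma$, the ordinal $\min((Z_\xi\cup\{\delta\})\setminus\gamma)$ is nonincreasing in $\xi$. Since $Z(x_\alpha)$ is small, there is $\xi$ such that for all $\gamma\in Z(x_\alpha)$ its values at $\xi$ and $\xi+1$ agree. The least element of $Z_{\xi+1}^U$ that is $\geq x_\alpha$ then belongs to $Z_\xi^U$. It is also $\leq y_{\beta_\xi}$, a contradiction.

(iii) Here $\bbP$ is isomorphic to the forcing that adds $2^\lambda$ Cohen reals. Take a guessing model $N$ that contains $\bbP$, $U$, the two sequences, and the name for $\Lambda$. Fix $\delta<\theta$ above $N\cap\theta$. Let $G\subseteq\bbP$ be generic, and interpret the preorder and $\Lambda$ in $V[G]$. We claim that some countable $W\subseteq\Lambda$ in $N[G]$ meets $[f,g]$ whenever $f,g\in F\cap N$ and $f\leq x_\delta<g$.

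Let $d=\{h\in F\colon h\leq x_\delta\}$. Suppose $d\cap a\notin N[G]$ for some countable $a\in N[G]$. Then $a\cap F$ has an element strictly between any such $f$ and $g$, since otherwise $d\cap a=\{h\in a\cap F\colon h\leq f\}\in N[G]$. So $W=a\cap F$ works. If there is no such $a$, then by Fact~\ref{F.guess}(3) some $d'\subseteq F$ in $N[G]$ agrees with $d$ on $N[G]$. By elementarity $d'$ is an initial segment, and $W=\{d'\}$ works.

By the countable chain condition there are countably many names in $N$ one of which is forced to denote such a set. Cover them by a countable element of $N$, using Fact~\ref{F.guess}(2). Let $\dot W\in N$ name the union of those countable subsets of $\Lambda$ that are denoted by members of this element. For $\alpha\in N\cap\theta$ we have
\[
\bv{\dot W\cap[x_\alpha,y_\alpha]\neq\emptyset}\geq\bv{x_\alpha\leq x_\delta<y_\alpha}\in U.
\]
By elementarity, the left-hand side belongs to $U$ for all $\alpha<\theta$. Thus an internally countable set approaches the cut.
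\end{proof}

\section{The proofs of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{S.Proofs}

For Theorem~\ref{T2} let $\mu=\aleph_1$. In either theorem, if the required spectrum has no pair involving $\aleph_0$ then let $\rho=\lambda^+$. The standing assumptions on $\mu$, $S$ and $\rho$ are then satisfied. Let $U$ be given by Proposition~\ref{P.construction} and let $D=j^{-1}(U)$.

By Proposition~\ref{P.transfer}, $D$ is regular and $\omega^U$ is an initial segment of $\omega^\lambda/D$. Hence $\lcf(D)=\rho$, and by \eqref{E.lcf} the pairs in $\cC(D)$ that involve $\aleph_0$ are the required ones. A cut in an initial segment is a cut in the whole order, so $S\subseteq\cC(D)$.

Conversely, assume $(\kappa,\theta)\in\cC(D)$ with $\kappa$ and $\theta$ uncountable. If one of the cases of Proposition~\ref{P.transfer} applies, then $\omega^U$ has a $(\kappa,\theta)$-cut, and $(\kappa,\theta)\in S$ by Proposition~\ref{P.construction}(c). Otherwise $\kappa=\theta\geq\mu$ in the case of Theorem~\ref{T1}, and $\kappa=\theta=\aleph_1$ in the case of Theorem~\ref{T2}. These pairs belong to $S$ by assumption. \qed

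\subsection*{Concluding remarks}
Our results fall short of a description of all cut spectra in two respects. First, we do not know whether Theorem~\ref{T2} holds in ZFC, or whether the assumption $(\rho,\rho)\in S$ can be dropped from it. Proposition~\ref{P.construction} controls the diagonal of $\omega^U$ in ZFC, so any additional symmetric cuts of our ultrapowers lie above this initial segment. Second, in Theorem~\ref{T1} no uncountable $\kappa<\mu$ is paired with a cardinal $\leq\lambda$. We have not determined how the partners of such $\kappa$ can be prescribed together with $\mu$. Neither question affects Corollary~\ref{C1}.

\end{document}
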